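\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbf L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\title{Rational cohomology of $\mathcal M_{4,1}$ by inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of Wong and Zheng's formula for the rational cohomology of $\MM_{4,1}$. We sort sets of singular points of a canonical curve by their linear relations, and use weights to separate the resulting contributions.
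\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$, and all cohomology has rational coefficients. For the moduli spaces $\MM_{g,n}$ of smooth pointed curves of genus $3$ and $4$, earlier results include the following:
\begin{itemize}
\item the cohomology of $\MM_{3,n}$ for $n\le 2$, see \cite{Loo}, \cite{BT}, \cite{Tom07};
\item the cohomology of $\MM_4$, found by Tommasi \cite{Tom} with Gorinov-Vassiliev's method;
\item the number of points of $\MM_{4,n}$ over finite fields for $n\le3$, found with a sieve in \cite{BFP};
\item the cohomology of $\MM_{4,1}$, found by Wong and Zheng \cite{WZ} by adding a marked point to Tommasi's classification of singular configurations.
\end{itemize}
We reprove the last result without that classification. Put $\LL=[\QQ(-1)]$, and let $P_X(t)=\sum_i[H^i(X)]t^i\in K_0(\mathsf{MHS}_\QQ)[t]$ be the Hodge-Grothendieck polynomial of $X$.

\begin{thm}[\cite{WZ}]\label{main}
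We have
$$P_{\MM_{4,1}}(t)=1+2\LL t^2+2\LL^2t^4+2\LL^3t^5+\LL^3t^6+\LL^4t^7+\LL^8t^9.$$
\end{thm}

As in \cite{Tom} and \cite{WZ}, we divide $\MM_{4,1}$ into three strata $C_{i,1}$ of codimension $i$:
\begin{itemize}
\item $C_{0,1}$, where the canonical model lies on a non-singular quadric;
\item $C_{1,1}$, where it lies on a quadric cone;
\item $C_{2,1}$, where the curve is hyperelliptic.
\end{itemize}
The hyperelliptic locus $\mathcal H_4\subset\MM_4$ has the cohomology of a point \cite[Section 5]{Tom}, and the hyperelliptic involution acts by $-1$ on $H^1$ of the curve. Hence $P_{C_{2,1}}=1+\LL t^2$. We study $\MM^\circ=C_{0,1}\cup C_{1,1}$ with the help of the following invariant.

\begin{df}
The \emph{excess} of a class in $\mathrm{Gr}^W_wH^j_c$ is $j-w$. On a smooth space, the excess of a class in $\mathrm{Gr}^W_wH^j$ is $w-j$.
\end{df}

The excess is non-negative and additive in tensor products. It is preserved by Poincar\'e duality, and a differential changes it by one.

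\begin{thm}\label{low}
The classes of excess at most $5$ contribute $1+\LL t^2+\LL^3t^5+\LL^4t^7$ to $P_{C_{0,1}}$, and $1+\LL t^2+\LL^2t^3$ to $P_{C_{1,1}}$.
\end{thm}

\begin{thm}\label{high}
The classes of excess at least $6$ contribute $\LL^8t^9$ to $P_{\MM^\circ}$.
\end{thm}

Both theorems come from a spectral sequence, set up in Section 2, whose $k$-th column is given by curves with $k$ chosen singular points. Its fifth column vanishes, and this leaves a gap in the excess. Below the gap only linearly independent points matter, and an Euler characteristic is almost all we need (Section 4). Above the gap only unions of three plane sections matter. We treat these modulo projective transformations, where they form three explicit families of dimension $3$, $2$ and $1$ (Section 3).

\begin{proof}[Proof of Theorem \ref{main}]
The stratum $C_{2,1}$ has only classes of excess $0$. So by Theorem \ref{high} the part of $P_{\MM_{4,1}}$ of excess at least $6$ is $\LL^8t^9$. By Theorem \ref{low}, the rest is computed by a Gysin spectral sequence with terms
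$$(1+\LL t^2+\LL^3t^5+\LL^4t^7)+\LL t^2(1+\LL t^2+\LL^2t^3)+\LL^2t^4(1+\LL t^2).$$
The only possible cancellation is between $\LL^3t^5$ and $\LL^3t^6$, so we must show that $H^6(\MM_{4,1})\neq0$.

Let $\pi\colon\MM_{4,1}\to\MM_4$ be the universal curve and $\psi$ its relative canonical class, so that $\pi_*(\psi\cdot\pi^*x)=6x$. Since $H^3(\MM^\circ)=0$, this formula gives $H^3(\MM_4\setminus\mathcal H_4)=0$. Therefore $[\mathcal H_4]\ne0$ in $H^4(\MM_4)$, and the same formula gives $\psi\cdot\pi^*[\mathcal H_4]\neq0$.
\end{proof}

\begin{rem}
Apart from mixed Hodge theory, we quote only $H^\bullet(\mathcal H_4)$ and the Leray-Hirsch property of Section \ref{LH}. Neither $H^\bullet(\MM_4)$ nor the point count is used. Several ideas are borrowed. The spectral sequence is the alternating form of Vassiliev's, as in \cite{Ban} and \cite{DH}, and Lemma \ref{conf} goes back to \cite{Vas}. Unions of three plane sections already appear in \cite{Tom} and \cite{WZ}. The use of $df(p)$ in Section 4 follows \cite{Das} and \cite{WZ}. The residue relations in Lemma \ref{res} are of the kind that define the graph complexes of \cite{CGP} and \cite{PW}.
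\end{rem}

\section{Preliminaries}

We write $B(Z,k)$ for the space of $k$-element subsets of $Z$, called configurations, and $\pm\QQ$ for the sign local system on it or on any space mapping to it.

\subsection{The inclusion-exclusion spectral sequence}

\begin{prop}\label{sieve}
Let $Z\to U$ be a proper morphism and $X\subset U$ the complement of its image. For $k\ge0$ let $Y_k=\{(u,S):u\in U,\ S\in B(Z_u,k)\}$. There is a spectral sequence of mixed Hodge structures, covariant for open inclusions in $U$,
$$E_1^{k,j}=H^j_c(Y_k;\pm\QQ)\Longrightarrow H_c^{k+j}(X).$$
\end{prop}

\begin{proof}
Cohomological descent \cite{Del} gives such a sequence with terms $H_c^j(Z^k_U)$, where $Z_U^k$ is the fibre power. Antisymmetrization commutes with the \v Cech differential, so it splits off a direct summand. This summand has the stated terms, because the diagonals carry no anti-invariant cohomology. That it has the same abutment can be checked on stalks, by proper base change. At $u$ we find the graded exterior algebra on $H^\bullet(Z_u)$ with differential $1\wedge-$, which is exact when $Z_u\ne\emptyset$.
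\end{proof}

We measure the excess in this sequence with the total degree $k+j$. Thus column $k$ has excess at least $k$. Applied to finite-dimensional approximations of the Borel construction, the proposition also holds for quotient stacks.

Let $U$ be the space of triples $(Q,f,p)$, where $Q\subset\PP^3$ is a quadric of rank at least $3$, $f\in H^0(Q,\OO(3))\cong\CC^{16}$, and $p$ lies on $C=\{f=0\}$. If $Q$ is non-singular we allow $f=0$. If $Q$ is a cone with vertex $v$ we require $f(v)\ne0$. We take $Z_u=\Sing C$, the zero locus of the $1$-jet of $f$, so that
$$Y_k=\{(Q,f,p,S): S\subset\Sing C,\ |S|=k\}.$$
On a cone, $f$ is a non-zero cubic on each ruling. So \emph{configurations on a cone will always avoid $v$ and have at most one point on each ruling.}

We use two versions of the spectral sequence. The \emph{fixed} sequence is obtained by fixing $Q$; we write $Y_k(Q)$ and $\mathcal I$ for the fibres of $Y_k$ and $X$ over $Q$. The \emph{equivariant} sequence is that of the stacks $[Y_k/\GL(4)]$. It converges to $H_c^\bullet(\MM^\circ)$, because $[X/\GL(4)]$ is a $\mu_3$-gerbe over $\MM^\circ$.

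\subsection{The Leray-Hirsch property}\label{LH}

Let $G\subset\GL(4)$ be the stabilizer of $Q$ and $G'$ its identity component. The quotient $\mathcal I/G$ is $C_{0,1}$ or $C_{1,1}$. The ring $H^\bullet(G')$ is an exterior algebra on three classes of excess $1$.
\begin{itemize}
\item If $Q$ is non-singular, then $G'=(\GL(2)\times\GL(2))/\CC^*$ and the generators have degrees $1,3,3$. The group $G/G'$ has order $2$; it exchanges the rulings and the last two generators.
\item If $Q$ is a cone, then $G=G'$ is homotopy equivalent to $\mathrm{SO}(3)\times(\CC^*)^2$, and the degrees are $1,1,3$.
\end{itemize}
Using the method of \cite{PS}, Tommasi shows in \cite[3.1 and 4.1]{Tom} that the orbit map from $G'$ to the space of non-singular $f$ is surjective on cohomology. (For the cone her group is isogenous to ours.) This map factors through $\mathcal I$, as in \cite[Section 5]{BT}, so
\begin{equation}\label{div}
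H^\bullet(\mathcal I)\cong H^\bullet(\mathcal I/G')\otimes H^\bullet(G'),
\end{equation}
compatibly with the Hodge structures on $\mathrm{Gr}^W$ and with the action of $G/G'$.

\subsection{Homological lemmas}

We call a space \emph{acyclic} if $H_c^\bullet(-;\pm\QQ)$ vanishes. If two of a space, a closed subspace and its complement are acyclic, so is the third. The source of a morphism with acyclic fibres is acyclic, and so is a quotient stack of an acyclic space.

\begin{lm}\label{conf}
If $H^\bullet_c(Z)$ lies in even degrees, then $H^\bullet_c(B(Z,k);\pm\QQ)=\bigwedge^kH_c^\bullet(Z)$. In particular $B(\CC,k)$ is acyclic for $k\ge2$, and $B(\PP^1\times\PP^1,k)$ for $k\geq5$. The spaces
$$B(\PP^1,k)\quad(k\ge3),\qquad B(\CC,k)\times B(\CC,l)\quad(k,l\ge2)$$
are acyclic, and remain so if the configuration must contain, or must avoid, one given point.
\end{lm}

\begin{proof}
The group in question is the anti-invariant part of $H_c^\bullet(Z^k)$, which gives the formula. In the last statement, either condition leaves a factor $B(\CC,m)$ with $m\ge2$.
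\end{proof}

The next lemma is a standard duality argument; compare \cite{CFHR}.

\begin{lm}\label{rel}
Let $C$ be reduced and $S\subset\Sing C$. Normalize those points of $S$ that are ordinary nodes, and let $r$ be the number of connected components of the result. Then the linear relations among the points of $S\subset\PP^3$ form a space of dimension $r-1$.
\end{lm}

\begin{proof}
The curve $C$ is canonically embedded, so by Serre duality this dimension is
$$h^1(I_S\otimes\omega_C)-1=\dim\Hom(I_S,\OO_C)-1.$$
The ideal $I_S$ is not invertible at any point of $S$, so $\Hom(I_S,\OO_C)=\Hom(I_S,I_S)$. This is a finite-dimensional algebra of rational functions on $C$, and is therefore spanned by idempotents. The idempotent of a decomposition $C=A\cup B$ belongs to it if and only if $I_S\subset I_A+I_B$, that is, if and only if $A$ and $B$ meet only at ordinary nodes lying in $S$. So the algebra has dimension $r$.
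\end{proof}

\section{Curves singular at dependent points}

Given a configuration $S$, let $\Pi\subset\PP^3$ be the span of those points of $S$ that occur in a linear relation. We call $S$ \emph{independent} if $\Pi$ is empty, \emph{flat} if $\Pi$ is a line or a plane, and \emph{full} if $\Pi=\PP^3$. A full configuration is one that still spans $\PP^3$ after any one point is removed. This is an open condition, and it requires $k\geq5$.

\subsection{Flat configurations}

Let $S$ be flat, and put $D=Q\cap\Pi$ and $S'=S\setminus\Pi$. The points of $S'$ are independent modulo $\Pi$, and $S\cap D$ consists of
\begin{itemize}
\item at least three points of a line $D$; or
\item at least four points of a smooth conic $D$; or
\item at least two non-singular points on each line of a line pair $D$, and possibly the node.
\end{itemize}
Conversely, all such configurations are flat. On a cone only the second case occurs. Fix $\Pi$, $S'$, the number of points on each component of $D$, and whether the node is used. Then $S$ runs through one of the spaces of Lemma \ref{conf}. Hence
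\begin{equation}\label{flatconf}
\text{the flat configurations containing, or avoiding, a given point form an acyclic space.}
\end{equation}

\begin{prop}\label{flat}
The part of $Y_k(Q)$ where $S$ is flat is acyclic.
\end{prop}

\begin{proof}
Fix $p$ and the data above, and let $d$ be an equation of $D$. By B\'ezout's theorem, $f$ is singular at $S$ if and only if $f=dg$, where $g$ is singular at $S'$ and vanishes at the points of $S$ in the non-singular locus of $D$. Let $W$ be the space of all $g$ singular at $S'$, and $\rho$ the restriction map from $W$ to sections on $D$.

We claim that $\rho$ maps $\{g\in W:f(p)=0\}$ onto the space of all sections, or onto the space of those vanishing at one point $\bar p\in D$. If $\rho$ is surjective, the claim is clear when $p\in D\cup S'$ and when some element of $\ker\rho$ is non-zero at $p$.

\emph{Case 1: $S'=\emptyset$.} Here $\rho$ is surjective and $\ker\rho$ has no base point outside $D$.

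\emph{Case 2: $\Pi$ is a plane and $S'=\{s\}$.} Each $g\in W$ lifts to a unique quadratic form on $\PP^3$ singular at $s$. Thus projection from $s$ identifies $W$ with $H^0(\Pi,\OO(2))$. So $\rho$ is surjective, and its kernel is spanned by the equation of $D$ in $\Pi$. We take for $\bar p$ the projection of $p$, if it lies on $D$.

\emph{Case 3: $D$ is a line, say of bidegree $(1,0)$, and $|S'|=i\in\{1,2\}$.} The $(0,1)$-lines $m_1,\dots,m_i$ through the points of $S'$ are distinct. The kernel of $\rho$ consists of the products $d\,m_1\cdots m_i\,h$, with $h$ of bidegree $(1,3-i)$ vanishing on $S'$. It has dimension $8-3i$, while $\dim W\ge12-3i$, so $\rho$ is surjective. A base point $p\notin D\cup S'$ of the kernel lies on the line spanned by $S'$ or on some $m_j$. In the first case every $f$ vanishes at $p$. In the second, $g|_{m_j}$ is a quadratic form with a prescribed double zero, so $g(p)=0$ if and only if $g$ vanishes at $\bar p=m_j\cap D$.

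This proves the claim. If $Q$ is non-singular, the possible $f$ therefore form a vector space whose dimension depends only on whether $\bar p\in S$, and Lemma \ref{conf} applies.

If $Q$ is a cone, we split off a factor $\CC^*$ by imposing $g(v)=1$. In Case 1 this does not change the image, because $\ker\rho$ contains $d$ times a linear form vanishing at $p$ but not at $v$. In Case 2 it is a condition on the value of $g$ at the point $\bar v$ where the ruling through $s$ meets $D$. Moreover $\bar p=\bar v$ if $\bar p$ is present, since $s,p,\bar p$ are collinear points of $Q$. So we obtain an affine bundle over $B(D,k)$, over $B(D\setminus\bar v,4)$, or over the empty set.
\end{proof}

\subsection{Full configurations}

We first discard the curves that are not reduced. The locus $f=0$ is acyclic, since for $k\geq5$ both $B(Q,k)$ and its flat part are. If $C$ contains a double plane section, then $\Sing C$ lies in the union of a plane and a point, and contains no full configuration.

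In the remaining case $C=2\ell+C'$, with $\ell$ a line of bidegree $(1,0)$, say, and $C'$ reduced of bidegree $(1,3)$. A full configuration has at least three points off any line. So $C'$ has three singular points off $\ell$, which forces it to be a line $\ell'$ together with three lines of the other ruling. Then $S$ consists of the three nodes on $\ell'$ and at least three arbitrary points of $\ell$. This locus is acyclic too.

Now let $C$ be reduced and $S$ full. We call the images of the $r$ components in Lemma \ref{rel} the \emph{pieces} of $C$. Removing a point from $S$ lowers $r$, so every point of $S$ is a node joining two distinct pieces. Let $\Gamma$ be the graph with the pieces as vertices and $S$ as edges. Its first Betti number is $|S|-(r-1)=4$, so all pieces have arithmetic genus $0$. Conversely, Lemma \ref{rel} shows that any decomposition of $C$ into such pieces, meeting at nodes, gives a full configuration.

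On a cone the pieces are smooth conics. On a non-singular quadric they have bidegree $(1,b)$ or $(b,1)$, and are trees of smooth rational curves. Up to exchanging the rulings, this leaves the cases of Table \ref{types}. The graph and the type are locally constant in families.

\begin{table}[ht]
\caption{Full configurations on reduced curves}\label{types}
\begin{tabular}{c|l|l}
Type&Pieces&Graph\\ \hline
(a)&one of them, $R$, has bidegree $(1,2)$ or $(1,3)$&\\
(b)&six lines&$K_{3,3}$\\
(c)&three plane sections&triangle with doubled edges\\
(d)&two plane sections, two lines&$K_4$ with one doubled edge\\
(e)&one plane section, four lines&wheel with four spokes
\end{tabular}
\end{table}

Let $T_k$ be the space of $(Q,f,S)$ with $C$ reduced and $S$ full of size $k$. For $k\ge5$ we have shown that column $k$ is the cohomology of the family of curves $C$ over $T_k$. The cohomology sheaves of this family are $R^0=\QQ$, $R^1=H^1(\Gamma)$, and an extension
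$$0\to\mathcal N\to R^2\to\mathsf V(-1)\to0,$$
where $\mathsf V$ is spanned by the vertices of $\Gamma$.

The sheaf $\mathcal N$ has one generator for each node $e$ of a piece, namely the difference of the point classes on its two branches. More precisely, $\mathcal N$ is the direct image of a rank one local system from the space of quadruples $(Q,f,S,e)$, which is finite over $T_k$. Replacing $S$ by $S\cup\{e\}$ identifies this space with the cover of $T_{k+1}$ that marks a \emph{simple} edge, meaning one with no parallel edge. Let $\mathsf E$ be spanned by the oriented simple edges, with reversal acting by $-1$. Then $E_1^{k,j}$ is computed by a spectral sequence with terms
\begin{equation}\label{four}
H^j_c(T_k;\pm\QQ),\quad H_c^{j-1}(T_k;\pm H^1(\Gamma)),\quad H_c^{j-2}(T_k;\pm\mathsf V)(-1),\quad H_c^{j-2}(T_{k+1};\pm\mathsf E)(-1).
\end{equation}

\begin{prop}\label{five}
Types (a) and (b) do not contribute to \eqref{four}. Hence column $5$ and the columns $k\geq9$ vanish, in both the fixed and the equivariant sequence.
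\end{prop}

\begin{proof}
All four coefficient systems are direct summands of the one spanned by the half-edges of $\Gamma$. So it is enough to prove acyclicity after fixing $Q$, one point of $S$ and a branch at that point.

In type (b), the two lines of one ruling that avoid this point move in $B(\CC,2)$. Exchanging them acts on $S$ by three transpositions, so Lemma \ref{conf} applies.

In type (a), fix also $D=C-R$ and its pieces. The bundle $\OO(R-D)$ is $\OO(-1,1)$ or $\OO(-1,3)$, which has no cohomology. So $H^0(Q,\OO(R))\cong H^0(D,\OO(R))$. It follows that $f$ moves in a torus bundle over the space of all configurations $R\cap D$ of the right multidegree in the non-singular locus of $D$. Depending on the components of $D$, this space is
$$B(\PP^1,5),\quad B(\CC,2)\times B(\CC,3),\quad B(\CC,2)^2\times\CC^*\quad\text{or}\quad B(\PP^1,3)^2.$$
At most one point is prescribed, so Lemma \ref{conf} applies again.

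Finally, types (c), (d), (e) have $6,7,8$ edges, and type (c) has no simple edge.
\end{proof}

\subsection{Columns (6)--(8)}

For the rest of this section we use the equivariant sequence. Let $N_6,N_7,N_8$ be the spaces of curves of types (c), (d), (e) with labelled graph, up to projective transformations. The term of \eqref{four} with coefficients $M$ is the $\Aut\Gamma$-invariant part of $H_c^\bullet(N_i)\otimes\sgn\otimes M$, where $\sgn$ is the sign of the permutation of the edges.

\subsubsection{Configurations of type (c)}
The three planes meet in a single point, which is not on $Q$. So there are unique homogeneous coordinates $(w,x)=(w,x_1,x_2,x_3)$ in which the pieces are $x_i=0$, the points of $S$ are $(1,\pm e_i)$, and $Q$ is
$$w^2=x_1^2+x_2^2+x_3^2+2ax_1x_2+2bx_1x_3+2cx_2x_3.$$
We must exclude the quadrics with a singular point on $C$. Thus $N_6$ is the complement in $\CC^3$ of six lines: $\{a=1,\,b=c\}$, $\{a=-1,\,b=-c\}$ and their permutations. These lines meet in four triple points. So $H^6_c(N_6)$ is the trivial representation, $H_c^3(N_6)$ is spanned by the six lines, and $H_c^2(N_6)$ has a summand $\QQ^3/\QQ$ of weight $0$ for each triple point. The other groups vanish.

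The group $\Aut\Gamma=\{\pm1\}^3\rtimes\mathfrak S_3$ acts by signed permutations of the $x_i$. If $\chi_i$ denotes the $i$-th sign, then $\sgn=\chi_1\chi_2\chi_3$. The element $x\mapsto-x$ is odd, and acts trivially on $N_6$ and on $\mathsf V$. So only its $(-1)$-eigenspace in $H^1(\Gamma)$ can contribute. This is spanned by the three cycles of length two, which are permuted transitively. The cycle through $\pm e_3$ has character $\chi_3$ and is reversed by $\tau\colon x_1\leftrightarrow x_2$. We must therefore find the classes in $H_c^\bullet(N_6)$ of character $\chi_1\chi_2$ on which $\tau$ acts by $-1$.

In $H^3_c$ this character occurs only in the difference of the two lines with $a=\pm1$, which is fixed by $\tau$. The triple points are permuted simply transitively by $\{\pm1\}^3/\pm1$, so the $\chi_1\chi_2$-part of $H_c^2$ is a copy of the summand $\QQ^3/\QQ$ at $(1,1,1)$. There $\tau$ has eigenvalues $1$ and $-1$. We obtain one class in column $6$, of weight $0$ and total degree $6+2+1=9$.

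\subsubsection{Configurations of type (d)}
In the same coordinates, with the two lines in $x_3=0$, we have $N_7=\{a=1,\ b\ne c\}$. The group $\Aut\Gamma$ acts linearly on $(b,c)$, hence trivially on $H_c^\bullet(N_7)$. The exchange of the two parallel edges is odd. Its only $(-1)$-eigenvector in $\QQ$, $H^1(\Gamma)$, $\mathsf V$ or $\mathsf E$ is the cycle formed by these edges. That cycle is reversed by the even automorphism $\tau$. So this type contributes nothing.

\subsubsection{Configurations of type (e)}
On $\PP^1\times\PP^1$ we can write $f=x_0x_1y_0y_1\sum c_{ij}x_iy_j$ with all $c_{ij}\ne0$. Thus $N_8=\CC^*$, with coordinate $\lambda=c_{00}c_{11}/c_{01}c_{10}$. The group $\Aut\Gamma$ is dihedral of order $8$, generated by two odd reflections. The first, $\alpha\colon x_0\leftrightarrow x_1$, fixes a rim vertex and inverts $\lambda$. The second, $\beta\colon x\leftrightarrow y$, reverses a rim edge and fixes $\lambda$. So $(\alpha,\beta)$ acts by $(1,-1)$ on $H_c^1(N_8)\otimes\sgn$, and by $(-1,-1)$ on $H^2_c(N_8)\otimes\sgn$.

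Let $\mathsf A$ be the representation spanned by the rim vertices, and $\mathsf B$ the one spanned by the oriented rim edges. They are induced from the characters $\alpha\mapsto1$ and $\beta\mapsto-1$. By Frobenius reciprocity, the coefficients $\QQ$, $\mathsf A$ and $\mathsf B$ give the polynomials $0$, $t$ and $t+\LL t^2$. The spokes form an invariant spanning tree, so
$$H^1(\Gamma)=\mathsf B,\qquad\mathsf V=\QQ\oplus\mathsf A,\qquad\mathsf E=\mathsf A\oplus\mathsf B.$$
By \eqref{four} we get $t^9(t+\LL t^2)+\LL t^{10}\cdot t$ in column $8$, and $\LL t^9(2t+\LL t^2)$ in column $7$. Table \ref{cols} collects the results.

\begin{table}[ht]
\caption{The columns $k\geq5$ of the sequence converging to $H_c^\bullet(\MM^\circ)$, by total degree}\label{cols}
\begin{tabular}{c|c|c}
(6)&(7)&(8)\\ \hline
\rule{0pt}{2.6ex}$t^9$&$2\LL t^{10}+\LL^2t^{11}$&$t^{10}+2\LL t^{11}$
\end{tabular}
\end{table}

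\subsection{The differentials}

We show that column $8$ is killed, by looking at residues on $\overline\MM_{4,1}$.

\begin{lm}\label{res}
Let $n=9$ or $10$. An $n$-form on $\overline\MM_{4,1}$ with logarithmic poles along the boundary has zero residue along the two strata whose dual graph is the wheel with the leg at a vertex.
\end{lm}

\begin{proof}
All vertices below have genus $0$. The residue along a graph with $k$ edges is a logarithmic $(n-k)$-form on a product of spaces $\overline\MM_{0,m}$, and automorphisms of the graph act on it by $\sgn$. If $k<n$, it vanishes as soon as its own residues do. If $k=n$, it is a number, which is zero when the graph has an odd automorphism.

We say that the leg is \emph{on} an edge if it is attached to a new vertex subdividing that edge. Splitting the hub of the wheel gives $K_{3,3}$ or the triangular prism. The following graphs have an automorphism acting on the edges by three transpositions: the wheel with the leg on a spoke; $K_{3,3}$ with the leg anywhere; the prism with the leg at a vertex or on an edge between the two triangles. Only two degenerations of our strata remain. They are the wheel $\Gamma_9$ with the leg on the rim, and the prism $\Gamma_{10}$ with the leg on an edge of a triangle. We must show that the residue at $\Gamma_n$ is zero.

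If $n=10$, the residue along $\Gamma_9$ is a $1$-form on $\overline\MM_{0,4}$. One boundary point is $\Gamma_{10}$, and the other two have odd automorphisms. The residue theorem concludes.

Let $n=9$. Consider a graph with eight edges and a $5$-valent vertex $h$, at which two parallel edges start. Place these at $0,\infty$, and the other three edges at $z_1,z_2,z_3$. The residue along this graph is a logarithmic $1$-form on $\overline\MM_{0,5}$, anti-invariant under $z\mapsto1/z$. The functions $(z_i-z_j)^2/z_iz_j$ are invariant, so the form is
$$\sum a_i\,d\log z_i,\qquad a_1+a_2+a_3=0.$$
Here $\pm a_i$ is the residue at the graph where $z_i$ collides with $0$. We apply this twice.

First take $K_4$, and join its vertex $h$ by two edges to a new vertex carrying the leg. The group $\mathfrak S_3$ acts by even automorphisms, so the $a_i$ are equal, hence zero. Let $\Gamma'$ be the graph where $z_1$ collides with $0$.

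Next take a path $u_0u_1u_2u_3$ with the leg at $u_3$. Join $h$ twice to $u_0$, and once to each other $u_i$ at $z_i$. The three collisions give $\Gamma'$, the wheel with the leg on a spoke, and $\Gamma_9$. The first two residues vanish, so the third does too.
\end{proof}

\begin{prop}\label{dies}
In the equivariant sequence, $E_\infty^{8,\bullet}=0$.
\end{prop}

\begin{proof}
Column $8$ is the last one, so we must show that the edge map $E_1^{8,j}\to H_c^{8+j}(\MM^\circ)$ is zero for $j=2,3$.

Let $U'\subset U$ be the open set where $C$ is nodal with at most eight nodes and is non-singular at $p$. Then $[U'/\GL(4)]$ is a $\mu_3$-gerbe over an open substack of $\overline\MM_{4,1}$. A curve with eight nodes has at least five components, so the $8$-nodal locus $\Delta$ consists of the two strata of Lemma \ref{res}. Over $U'$ our sequence is the usual one for a normal crossing divisor. Hence the composite
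$$H^j_c(\Delta;\pm\QQ)\to E_1^{8,j}\to H_c^{8+j}(\MM^\circ)$$
is dual to the residue map on $H^n(\MM^\circ)$, where $n=12-j$.

The first arrow is surjective. Indeed, the complement of $\Delta$ in the family of curves of type (e) has dimension $1$. So its $H_c^3$ vanishes and its $H^2_c$ has weight $2$, whereas $E_1^{8,2}$ has weight $0$.

By Table \ref{cols}, the image of the residue map is a quotient of $H^n(\MM^\circ)$ of Hodge type $(n,n)$. It is therefore the image of $F^nH^n(\MM^\circ)$. The stratum $C_{2,1}$ does not affect these degrees, so this is $F^nH^n(\MM_{4,1})$, the space of logarithmic $n$-forms on $\overline\MM_{4,1}$ \cite{Del}. Lemma \ref{res} shows that the image is zero.
\end{proof}

\section{Curves singular at independent points}

We now consider the columns $k\le4$ of the fixed sequence. By Proposition \ref{flat} we may assume that $S$ is independent. The point $p$ moves in $Q$ or in $Q\setminus v$. This space is homogeneous and simply connected, and its cohomology has excess $0$. So we can fix $p$, and multiply by the class of this space at the end.

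Complete $S$ by general points to the set of coordinate points of $\PP^3$. The monomials $x_i^2x_j$ realize arbitrary $1$-jets at these points, so being singular at $S$ imposes $3k$ independent conditions on $f$. The four squarefree cubic monomials are singular at $S$. If $p\notin S$ lies on no secant of $S$, then at most one coordinate of $p$ is zero. One of these monomials is then non-zero at $p$, so $f(p)=0$ is a further independent condition.

\subsection{Columns (0)--(4) on a non-singular quadric}

A secant of $S$ through $p\notin S$ is a line $\ell\subset Q$, on which $f$ vanishes. It is unique because $S$ is independent. The two points of $S\cap\ell$ move freely in $B(\ell\setminus p,2)$, so these configurations, and the vector bundle over them, are acyclic.

Put $A=H_c^\bullet(Q\setminus p)$. By \eqref{flatconf} and Lemma \ref{conf}, the remaining independent configurations avoiding $p$ have cohomology $\bigwedge^kA$, and those containing $p$ have cohomology $\bigwedge^{k-1}A$. They carry vector bundles of ranks $15-3k$ and $16-3k$. Hence column $k$ has excess exactly $k$.

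Let $\varepsilon$ be the sign character of $G/G'$, so that $[A]=\LL^2+\LL+\varepsilon\LL$. The five columns have Euler characteristic
\begin{equation}\label{e0}
(1+\LL+\varepsilon\LL+\LL^2)(\LL^{15}-\LL^{13})(1-\LL^{-1})(1-\LL^{-2})(1-\varepsilon\LL^{-2}).
\end{equation}

\subsection{Columns (0)--(4) on a quadric cone}

Projection from $v$ maps $S$ injectively to a conic. So no secant of $S$ contains a third point of $Q$, and no coordinate of $v$ is zero. If $p\notin S$, the Cremona map given by the four squarefree monomials separates $p$ from $v$. Therefore $f$ moves in the product of $\CC^*$ and an affine space, of dimension $14-3k$ if $p\notin S$ and $15-3k$ if $p\in S$.

By \eqref{flatconf}, we may compute the cohomology of the base using all configurations instead of the independent ones. The points of $S$ off the ruling through $p$ move in an affine bundle over some $B(\CC,i)$, so only $i\le1$ contributes. On the ruling through $p$, the configuration has no point, the point $p$, or a point of $\CC^*$. Thus only $k\le2$ contributes, with at most two factors $\CC^*$, and the excess is at most $4$. The Euler characteristic is
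\begin{equation}\label{e1}
(\LL^2+\LL)(\LL-1)\LL^{14}(1-\LL^{-1})\bigl(1-\LL^{-2}-(\LL-1)\LL^{-3}\bigr).
\end{equation}

\subsection{The two spectral sequences}

\begin{proof}[Proof of Theorem \ref{low}]
In the fixed sequence, columns $0$ to $4$ have excess at most $4$, column $5$ vanishes, and the later columns have excess at least $6$. So $H^\bullet(\mathcal I)$ has no class of excess $5$. Since $H^\bullet(G')$ has classes of excess $0,1,2,3$, it follows from \eqref{div} that $H^\bullet(\mathcal I/G')$ has no class of excess $2,3,4$ or $5$. Its part of excess at most $1$, tensored with $H^\bullet(G')$, is then the part of $H^\bullet(\mathcal I)$ of excess at most $4$.

The Euler characteristic of the latter is obtained from \eqref{e0} or \eqref{e1} by Poincar\'e duality in dimension $17$. That of $G'$ is $(1-\LL)(1-\LL^2)(1-\varepsilon\LL^2)$ or $(1-\LL)^2(1-\LL^2)$. Dividing and taking invariants, we find that the classes of excess $0$ and $1$ have Euler characteristic
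$$1+\LL-\LL^3-\LL^4\ \text{ on }C_{0,1},\qquad 1+\LL-\LL^2\ \text{ on }C_{1,1}.$$

The space $\mathcal I$ is open in a vector bundle over $Q$, or over $Q\setminus v\simeq\PP^1$. So its classes of excess $0$ are pulled back from this base. In the first case the point class pulls back to zero, since $df(p)$ is a nowhere vanishing section of the pullback of $\Omega^1_Q(3)=\OO(1,3)\oplus\OO(3,1)$, which has $c_2=10$. Hence in both cases the invariant classes of excess $0$ contribute at most $1+\LL t^2$. The Euler characteristic forces equality, and then determines the classes of excess $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
The cohomology of $BG'$ has excess $0$. By the Leray spectral sequence of $[Y_k(Q)/G']\to BG'$, columns $0$ to $4$ of the equivariant sequence also have excess at most $4$. The classes in Table \ref{cols} have excess at least $7$, so they can cancel only with each other. By Proposition \ref{dies} all of column $8$ is cancelled. Comparing weights, the only survivor is $\LL^2t^{11}$, whose Poincar\'e dual is $\LL^8t^9$.
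\end{proof}

\begin{rem}
The cones in $N_6$ lie on the surface $1+2abc=a^2+b^2+c^2$. This is the quotient of $(\CC^*)^2$ by inversion, and the sign changes act by translations, hence trivially on its cohomology. So the class in column $6$ comes from $C_{1,1}$, while the class it cancels comes from $C_{0,1}$. This gives a term $\LL^9t^9$ in $P_{C_{1,1}}$ and a term $\LL^{10}t^{10}$ in $P_{C_{0,1}}$, which are absent from the formulas for the separate strata in \cite{WZ}. They cancel in $\MM_{4,1}$, so Theorem \ref{main} is unaffected.
\end{rem}

\end{document}
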